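\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\Lop}{\mathcal L}
\newcommand{\Bop}{\mathcal B}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Order and asymptotics of the eigenvalues]
{Eigenvalues of the Gauss--Kuzmin--Wirsing operator.\\
A short proof of their order and asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\Lop$ be the transfer operator of the Gauss map. G.~Alkauskas proved that its eigenvalues are simple, alternate in sign, decrease strictly in modulus, and obey a two-term asymptotic formula involving $\zeta(3/2)$. We give a short proof of this theorem in full, without machine computation. The assertions for every index come from one operator identity with a rank-one right-hand side. The asymptotic formula comes from the Toda identity for Hankel determinants. Further, we reprove his exact series for the eigenvalues and the resulting decomposition of the trace formulas.
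\end{abstract}
\maketitle
\tableofcontents

\section*{Origin of the argument and attribution}

\noindent\textbf{Statements}.
Both theorems below are due to Alkauskas \cite{alk}. All references to that paper are to its version 10, which contains the only complete proofs known to us. No result of \cite{alk} is assumed here.

\noindent\textbf{Ideas taken from \cite{alk}}.
We use the weighted family $\Lop_\omega$, the golden coordinate, and the Laguerre basis in which translation becomes multiplication by $e^{-x/\sqrt5}$. The bound $1+\sqrt5$ in Lemma~\ref{lem:norm} and the lower bound in Proposition~\ref{prop:order} are also there \cite[Appendix~F and \S5.3]{alk}.

\noindent\textbf{Other sources}.
The selfadjoint model goes back to Babenko \cite{babenko} and to Mayer and Roepstorff \cite{mr}. Low-rank matrix equations are a known source of geometric decay of eigenvalues \cite{penzl,bt}. Proposition~\ref{prop:pivot} combines the Temple--Kato argument \cite{katotemple} with the principle that the eigenvalues of a graded matrix are close to ratios of its leading minors \cite{sz}. The comparison of weights in Lemma~\ref{lem:mean} is an analogue of Markov's theorem on zeros \cite[\S6.12]{szego}, and a first-moment case of stochastic domination for determinantal processes \cite{lyons,tripathi}. The Toda identity is classical.

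\noindent\textbf{Contribution}.
What we add is the contractive identity \eqref{eq:stein}, the route to the asymptotics through \eqref{eq:ratio}, and the eigenvalue-free lines of Lemma~\ref{lem:lines}.

\section{The operator and the conjectures}

\subsection{Introduction and background}
Let $V$ be the space of functions continuous on the disc $|z-1|\le3/2$ and holomorphic inside it, normed by the maximum modulus. For $|\omega|\le1$ put
\[
(\Lop_\omega F)(z)=\sum_{m\ge1}\frac{\omega^{m-1}}{(z+m)^2}\,F\Big(\frac1{z+m}\Big).
\]
These operators are compact on $V$, and the $m$th summand has norm $O(m^{-2})$. The \emph{Gauss--Kuzmin--Wirsing operator} is $\Lop=\Lop_1$. Its spectrum governs the rate at which the iterates of $x\mapsto\{1/x\}$ approach the Gauss measure. We list its nonzero eigenvalues $\lambda_1,\lambda_2,\ldots$ by non-increasing modulus, repeating each according to its algebraic multiplicity.

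The following notation is fixed:
\[
\phi=\frac{1+\sqrt5}2,\qquad q=\phi^{-2},\qquad \rho=-q,\qquad
d_n=-\rho^n=(-1)^{n+1}\phi^{-2n},\qquad \tau=\frac1{\sqrt5}.
\]
Note that $1-q^2=\sqrt5\,q$. For the single branch $\Lop_0$, substitution gives
\begin{equation}\label{eq:base}
\Lop_0e_n=d_ne_n,\qquad e_n(z)=\frac{(z-\phi^{-1})^{n-1}}{(z+\phi)^{n+1}}\qquad(n\ge1).
\end{equation}

\subsection{Trace formulas}
For $\mathbf a=(a_1,\ldots,a_k)\in\N^k$, let $\xi_1,\ldots,\xi_k\in(0,1)$ be the purely periodic continued fractions whose periods are the $k$ cyclic shifts of $\mathbf a$. Put
\[
|\mathbf a|=a_1+\cdots+a_k,\qquad
\mathcal C(\mathbf a)=\frac1{(\xi_1\cdots\xi_k)^{-2}-(-1)^k}.
\]
The trace formula of Ruelle and Mayer \cite{ruelle,mayer}, in the generality of \cite[\S4]{bj}, states that
\begin{equation}\label{eq:trace}
\sum_{\lambda}\lambda^k=\operatorname{Tr}\Lop_\omega^k
=\sum_{\mathbf a\in\N^k}\omega^{|\mathbf a|-k}\,\mathcal C(\mathbf a)
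\qquad(k\ge1,\ |\omega|\le1),
\end{equation}
where $\lambda$ runs over the nonzero eigenvalues of $\Lop_\omega$ with algebraic multiplicity. We need it only for Theorem~\ref{thm:dec}(ii).

\subsection{Previous conjectures and results}
Numerical work, including that of MacLeod \cite{macleod}, led to three conjectures.
\begin{enumerate}[label=(\roman*)]
\item $\mathsf{Simplicity}$ (Babenko--Yur'ev \cite{by}). The moduli $|\lambda_n|$ are distinct.
\item $\mathsf{Sign}$ (Mayer--Roepstorff \cite{mr}). The signs of the $\lambda_n$ alternate.
\item $\mathsf{Ratio}$ (Flajolet--Vall\'ee \cite{fv}). The quotient $\lambda_n/\lambda_{n+1}$ tends to $-\phi^2$.
\end{enumerate}
Nisoli \cite{nisoli} has certified the first fifty eigenvalues, and Pollicott \cite{pollicott} gives other validated estimates. All three conjectures are settled in \cite{alk} by expanding the eigenvalues of $\Lop_\omega$ in powers of $\omega$. There, the ordering rests on a majorant for the coefficient recurrence and on a discrete Schr\"odinger inequality, verified by computer for $n\le15$. The asymptotic formula then needs a uniform saddle-point expansion, Green function estimates for a killed chain, a comparison with Gaussian bridges of all lengths, and a block reduction in a Wiener algebra. None of these steps occurs below.

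\section{Main results and proof strategy}

\subsection{Two-term formula}
\begin{maintheorem}[Asymptotics; {\cite[Theorem~1]{alk}}]\label{thm:main}
All nonzero eigenvalues of $\Lop$ are algebraically simple. For every $n\ge1$ we have $(-1)^{n+1}\lambda_n>0$, $|\lambda_n|>|\lambda_{n+1}|$, and
\[
(-1)^{n+1}\lambda_n=\phi^{-2n}\Big(1+\frac C{\sqrt n}+O\Big(\frac1n\Big)\Big),
\qquad C=\frac{5^{1/4}\zeta(3/2)}{2\sqrt\pi}.
\]
\end{maintheorem}
The proof also gives the explicit gap $|\lambda_{n+1}|<0.82\,|\lambda_n|$ for every $n$.

\subsection{Decomposition formulas}
The number $d_n$ is a simple eigenvalue of $\Lop_0$, as we check in Section~\ref{sec:dec}. It therefore continues to an eigenvalue $\Lambda_n(\omega)$ of $\Lop_\omega$ for small $\omega$. The canonical coefficients of \cite{alk} are those of the expansion
\[
\Lambda_n(\omega)=d_n\sum_{\ell\ge0}W_\ell(n)\,\omega^\ell .
\]

\begin{maintheorem}[Decomposition; {\cite[Theorem~2]{alk}}]\label{thm:dec}
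\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $n\ge1$ we have $\lambda_n=d_n\sum_{\ell\ge0}W_\ell(n)$, with absolute convergence. Here $W_0(n)=1$ and $W_1(n)=\frac54\phi^{-2n}P_{n-1}^{(0,1)}(3/2)$, where $P^{(0,1)}_{n-1}$ is the Jacobi polynomial.
\item For $k\ge1$ and $r\ge0$, with absolute convergence in $n$,
\[
\sum_{n\ge1}d_n^{\,k}\sum_{\ell_1+\cdots+\ell_k=r}W_{\ell_1}(n)\cdots W_{\ell_k}(n)
=[\omega^r]\operatorname{Tr}\Lop_\omega^k
=\sum_{\substack{\mathbf a\in\N^k\\|\mathbf a|=k+r}}\mathcal C(\mathbf a).
\]
\end{enumerate}
\end{maintheorem}

\subsection{Main ideas of the proof}
The operator $\Lop$ has the same nonzero spectrum as $\Bop=\sum_jd_j\,v_j\otimes v_j$, where the $v_j$ are weighted Laguerre functions. Theorem~\ref{thm:main} follows in three steps.

First, the $d_j$ form a geometric progression. So the shift $S:v_j\mapsto v_{j+1}$ satisfies $\Bop+qS\Bop S^*=q\,v_1\otimes v_1$. An elementary inequality gives $q\|S\|^2<1$. By min--max, the positive and negative eigenvalues then interlace strictly in modulus. This proves the simplicity and sign conjectures.

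Second, one trial vector shows that $\lambda_n/d_n=h_n+O(1/n)$, where $h_n$ is the squared length of the $n$th Gram--Schmidt vector of $v_1,v_2,\ldots$.

Third, the Toda identity expresses $n(n+1)(h_{n+1}/h_n-1)$ exactly through one mean and one variance. Because of the factor $n(n+1)$, it suffices to know these up to $O(1)$, and a monotonicity argument gives that accuracy. The value $\zeta(3/2)$ enters through $\int_0^\infty\sqrt x\,(e^x-1)^{-1}\dd x$.

Sections~\ref{sec:order} and~\ref{sec:asym} contain the whole proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:dec} is proved in Section~\ref{sec:dec}, independently of Section~\ref{sec:asym}.

\section{Proof of simplicity and of the sign rule}\label{sec:order}

\subsection{The Laguerre model}
We work in $L^2=L^2(0,\infty)$, write $v\otimes v$ for the operator $y\mapsto\ip yv\,v$, and identify a function with the operator of multiplication by it. Standard formulas for Laguerre and Hermite polynomials are taken from \cite[Chapter~V]{szego} and \cite[Chapter~18]{dlmf}. Put
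\[
\psi_j(x)=\sqrt{\frac xj}\,L^{(1)}_{j-1}(x)\,e^{-x/2},\qquad
H(x)=e^{-\tau x},\qquad w=\frac1{1-H},
\]
\[
v_j=w^{1/2}\psi_j,\qquad v_j^*=w^{-1/2}\psi_j\qquad(j\ge1).
\]
The $\psi_j$ form an orthonormal basis. Hence $\ip{v_j^*}{v_k}=\delta_{jk}$ and $\|v_j^*\|\le1$.

\begin{lemma}[Norm comparison]\label{lem:norm}
For a finitely supported real sequence $c=(c_j)_{j\ge1}$ put
\[
t_m=\sum_{j\ge m}\frac{c_j}{\sqrt j},\qquad
N(c)=\sum_{j\ge1}c_j^2+\sqrt5\sum_{m\ge1}t_m^2 .
\]
Then
\[
\max\Big\{\sum_jc_j^2,\ \frac23N(c)\Big\}\le\Big\|\sum_jc_jv_j\Big\|^2\le N(c).
\]
Moreover $\|v_j\|^2<1+\sqrt5=2\phi$ for every $j$.
\end{lemma}
\begin{proof}
Let $f=\sum c_j\psi_j$. Since $L^{(1)}_{j-1}=L_0+\cdots+L_{j-1}$, we have $f=\sqrt x\,e^{-x/2}\sum_mt_mL_{m-1}$. Therefore $N(c)=\int_0^\infty(1+\sqrt5/x)f^2\dd x$. Next,
\[
w(x)=1+\frac1{e^{\tau x}-1}=\frac12+\frac12\coth\frac{\tau x}2,
\qquad\text{so}\qquad
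\max\Big\{1,\frac12+\frac{\sqrt5}x\Big\}\le w<1+\frac{\sqrt5}x .
\]
In particular $1+\sqrt5/x\le w+\frac12\le\frac32w$. Integrate these inequalities against $f^2$. For $f=\psi_j$ we have $N(c)=1+\sqrt5$.
\end{proof}

Thus
\[
\Bop=\sum_{j\ge1}d_j\,v_j\otimes v_j,\qquad
D=\sum_{j\ge1}d_j\,\psi_j\otimes\psi_j=w^{-1/2}\Bop w^{-1/2}
\]
are compact selfadjoint operators. By the Hille--Hardy formula, $\Bop$ is Babenko's Bessel operator in a rescaled variable. The case $\omega=1$ of the next statement, which is all that Theorem~\ref{thm:main} needs, is therefore classical \cite{babenko,mr}. We give a direct proof.

\begin{proposition}[Spectral model]\label{prop:model}
Let $|\omega|\le1$ and $m_\omega=(1-H)/(1-\omega H)$, so that $|m_\omega|\le1$ and $m_1=1$. Then $\Lop_\omega$ and $\Bop m_\omega$ have the same nonzero eigenvalues, with the same algebraic multiplicities.
\end{proposition}
\begin{proof}
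Let $X$ be the space of holomorphic functions on $\Re z>-\frac12$, with locally uniform convergence. Each map $z\mapsto1/(z+m)$ sends the closed half-plane into the disc $|z-1|\le1$. So $\Lop_\omega$ is continuous on $X$ and maps each of $V$, $X$ into the other. Its generalized eigenvectors for nonzero eigenvalues are thus the same in both spaces.

Define
\[
\widehat u(z)=\frac15\int_0^\infty\sqrt x\,e^{-\tau(z+1/2)x}u(x)\dd x .
\]
The formula $\int_0^\infty xe^{-px}L^{(1)}_{j-1}(x)\dd x=j(p-1)^{j-1}p^{-j-1}$ at $p=\tau(z+\phi)$ gives $\widehat\psi_j=\sqrt j\,e_j$. The coordinate $(z-\phi^{-1})/(z+\phi)$ maps the half-plane onto the unit disc. Taylor expansion of $(z+\phi)^2F$ in this coordinate writes every $F\in X$ as $\sum_jc_j(F)\widehat\psi_j$. By Cauchy's estimates and by Cauchy--Schwarz, respectively, the maps
\[
P:X\to L^2,\quad PF=\sum_jd_jc_j(F)v_j,\qquad\quad
Q:L^2\to X,\quad Qy=\widehat{w^{1/2}y}
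\]
are continuous.

We have $PQv_j^*=d_jv_j=\Bop v_j^*$, and the $v_j^*$ span a dense subspace. Hence $PQ=\Bop$. Expanding $wm_\omega=\sum_\ell\omega^\ell H^\ell$ and using \eqref{eq:base}, we get
\[
(Qm_\omega P\,\widehat\psi_j)(z)=\sum_{\ell\ge0}\omega^\ell d_j\widehat\psi_j(z+\ell)=(\Lop_\omega\widehat\psi_j)(z).
\]
Thus $\Lop_\omega=(Qm_\omega)P$ on $X$, while $\Bop m_\omega=P(Qm_\omega)$. Reversing a product of two linear maps preserves the nonzero eigenvalues and their algebraic multiplicities.
\end{proof}

\subsection{The shift and the order of the eigenvalues}
Since $\Bop$ has a real kernel, we use real scalars until Section~\ref{sec:dec}.

\begin{lemma}[The shift]\label{lem:shift}
There is an operator $S$ on $L^2$ with $Sv_j=v_{j+1}$ for all $j$ and $\|S\|^2\le3/\sqrt2$.
\end{lemma}
\begin{proof}
Take $c$ as in Lemma~\ref{lem:norm}, let $c'=(0,c_1,c_2,\ldots)$, and let $t'_m$ be the tail sums of $c'$. Put $\theta_j=\sqrt{j/(j+1)}$ and $t_0=0$. For $m\ge0$,
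\[
t'_{m+1}=\sum_{j\ge m}\theta_j(t_j-t_{j+1})=\theta_mt_m+\sum_{j>m}(\theta_j-\theta_{j-1})t_j .
\]
The coefficients on the right are nonnegative and add up to $1$. By convexity of the square,
\[
\sum_{m\ge0}(t'_{m+1})^2\le\sum_{j\ge1}\big(\theta_j+j(\theta_j-\theta_{j-1})\big)t_j^2
=\sum_{j\ge1}\frac{2\sqrt j}{\sqrt{j+1}+\sqrt{j-1}}\,t_j^2\le\sqrt2\sum_{j\ge1}t_j^2 .
\]
Hence
\[
\Big\|\sum c_jv_{j+1}\Big\|^2\le N(c')\le\sqrt2\,N(c)\le\frac3{\sqrt2}\Big\|\sum c_jv_j\Big\|^2 .
\]
Extend $S$ by continuity to the closed span of the $v_j$, and by zero on its orthogonal complement.
\end{proof}

\begin{proposition}[Order for every index]\label{prop:order}
Let $\kappa=3q/\sqrt2=0.810\ldots$. For every $n\ge1$,
\[
|\lambda_{n+1}|\le\kappa|\lambda_n|,\qquad
1\le\frac{\lambda_n}{d_n}<\frac{2\phi}{1-q^2}<4 .
\]
\end{proposition}
\begin{proof}
For a compact selfadjoint $T$, let
\[
\mu_k(T)=\inf_{\operatorname{codim}M<k}\ \sup_{y\in M,\ \|y\|\le1}\ip{Ty}y .
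\]
This is the $k$th largest positive eigenvalue of $T$, or $0$ if there are fewer than $k$. It is monotone in $T$ and satisfies $\mu_k(RTR^*)\le\|R\|^2\mu_k(T)$. Also $\mu_{k+1}(T+v\otimes v)\le\mu_k(T)$.

Since $d_1=q$ and $d_{j+1}=-qd_j$, we have
\begin{equation}\label{eq:stein}
\boxed{\ \Bop+qS\Bop S^*=q\,v_1\otimes v_1 .\ }
\end{equation}
Thus $-\Bop\le qS\Bop S^*$ and $\Bop=qS(-\Bop)S^*+q\,v_1\otimes v_1$. By Lemma~\ref{lem:shift},
\begin{equation}\label{eq:interlace}
\mu_k(-\Bop)\le\kappa\,\mu_k(\Bop),\qquad \mu_{k+1}(\Bop)\le\kappa\,\mu_k(-\Bop).
\end{equation}
From $\|w^{-1/2}\|\le1$ we get $\mu_k(\Bop)\ge\mu_k(D)=q^{2k-1}$ and $\mu_k(-\Bop)\ge\mu_k(-D)=q^{2k}$. All the numbers in \eqref{eq:interlace} are therefore positive. Proposition~\ref{prop:model} now gives
\[
\lambda_{2k-1}=\mu_k(\Bop),\qquad \lambda_{2k}=-\mu_k(-\Bop).
\]
Only the upper bound for $\lambda_n/d_n$ remains. Take for $M$ the orthogonal complement of $v_{n-2},v_{n-4},\ldots$, and discard the terms of $\Bop$ whose sign is opposite to that of $d_n$. This gives
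\[
|\lambda_n|\le\sum_{i\ge0}q^{n+2i}\|v_{n+2i}\|^2<\frac{2\phi\,q^n}{1-q^2}.\qedhere
\]
\end{proof}

The $\lambda_n$ were listed with algebraic multiplicity, so they are all simple. This proves every assertion of Theorem~\ref{thm:main} except the asymptotic formula.

\section{Proof of the two-term asymptotic result}\label{sec:asym}

\subsection{From eigenvalues to Gram--Schmidt lengths}
Let $h_n$ be the squared distance from $v_n$ to the span of $v_1,\ldots,v_{n-1}$. We first note that
\begin{equation}\label{eq:rough}
1\le h_n\le1+\frac6{\sqrt n}.
\end{equation}
The lower bound is immediate from Lemma~\ref{lem:norm}. For the upper bound, let $k=\lceil\sqrt n\,\rceil$. Put $t_m=n^{-1/2}\max\{0,1-(n-m)/k\}$ for $m\le n$, and $t_m=0$ for $m>n$. Then $c_j=\sqrt j\,(t_j-t_{j+1})$ has $c_n=1$, vanishes for $j>n$, and satisfies $N(c)\le1+1/k+\sqrt5\,k/n$.

\begin{proposition}[Reduction to $h_n$]\label{prop:pivot}
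We have $\lambda_n/d_n=h_n+O(1/n)$.
\end{proposition}
\begin{proof}
Let $n$ be large and put $h=h_n\in[1,2]$. Let $u=\sum_{j\le n}\gamma_jv_j$, with $\gamma_n=1$, be orthogonal to $v_1,\ldots,v_{n-1}$. Then $\|u\|^2=\ip u{v_n}=h$. For $j>n$ put $\gamma_j=\ip u{v_j}$.

\emph{The coefficients are small.} We claim that
\begin{equation}\label{eq:eps}
\varepsilon^2:=\sum_{j\ne n}q^{|j-n|}\gamma_j^2=O(1/n).
\end{equation}
Fix $j\ne n$, and let $k=\min(j,n)$, $l=\max(j,n)$. Project $v_k,\ldots,v_l$ onto the orthogonal complement of $v_1,\ldots,v_{k-1}$, and let $G$ be the Gram matrix of the projections. Then $\det G=h_k\cdots h_l$, and $G\ge I$ by Lemma~\ref{lem:norm}. So the eigenvalues of $G$ lie in $[1,\det G]$, and both $G-I$ and $G^{-1}-I$ have norm at most $\det G-1$.

If $j>n$, then $\gamma_j=G_{nj}$. If $j<n$, then $G$ sends $(\gamma_j,\ldots,\gamma_n)$ to $(0,\ldots,0,h)$, so $\gamma_j=h(G^{-1})_{jn}$. Since $\sum_{i=k}^li^{-1/2}\le2(l-k+1)/\sqrt l\le4|j-n|/\sqrt n$, the bound \eqref{eq:rough} gives in both cases
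\[
|\gamma_j|\le2(\det G-1)\le2\big(e^{24|j-n|/\sqrt n}-1\big).
\]
As $e^x-1\le xe^x$, and $qe^{48/\sqrt n}\le\frac12$ for large $n$, this proves \eqref{eq:eps}.

\emph{A trial vector.} Put $T=\Bop/d_n=\sum_j\rho^{j-n}v_j\otimes v_j$ and
\[
a=\sum_{j>n}\rho^{j-n}\gamma_jv_j,\qquad
b=\sum_{j<n}\rho^{n-j}\gamma_jv_j^*,\qquad y=u+hb .
\]
Then $Tu=hv_n+a$ and $Tb=u-v_n$, whence $(T-h)y=a-h^2b$. By Cauchy--Schwarz, $\|a\|+\|b\|=O(\varepsilon)$. Also $|\ip au|+|\ip bu|\le\varepsilon^2$, because $\ip{v_j^*}u=\gamma_j$ for $j<n$. Therefore
\[
\|y\|^2=h+O(\varepsilon^2),\qquad \|(T-h)y\|=O(\varepsilon),\qquad \ip{(T-h)y}y=O(\varepsilon^2).
\]

\emph{Conclusion.} By Proposition~\ref{prop:order}, every point of the spectrum of $T$ other than $\mu=\lambda_n/d_n$ is at most $4q^2<\frac35$ or at least $q^{-2}>6$. Its distance from $h$ is thus at least $\frac25$. Write $y=y_0+y_1$, where $y_0$ is the orthogonal projection of $y$ onto the eigenspace of $\mu$. Then $\frac25\|y_1\|\le\|(T-h)y_1\|\le\|(T-h)y\|=O(\varepsilon)$, and
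\[
(\mu-h)\|y_0\|^2=\ip{(T-h)y}y-\ip{(T-h)y_1}{y_1}=O(\varepsilon^2).
\]
Since $\|y_0\|^2=h+O(\varepsilon^2)$, the result follows from \eqref{eq:eps}.
\end{proof}

\subsection{An exact formula for $h_{n+1}/h_n$}
Let $\nu$ be a positive weight on $(0,\infty)$ with finite moments. Write $\E_\nu$ for expectation with respect to the probability density on $(0,\infty)^n$ proportional to
\[
\prod_{i<j}(x_i-x_j)^2\prod_i\nu(x_i),
\]
and put $\Sigma F=F(x_1)+\cdots+F(x_n)$. We use two textbook facts \cite[Chapters~3 and~5]{deift}. The first is Heine's formula: the integral of the displayed product is $n!\det\big(\int x^{i+j}\nu\dd x\big)_{0\le i,j<n}$. For the second, let $\mathcal P_n$ be the polynomials of degree less than $n$, and let $K$ be the kernel of the orthogonal projection of $L^2$ onto $\sqrt\nu\,\mathcal P_n$. Then the one- and two-point functions are $K(x,x)$ and $K(x,x)K(y,y)-K(x,y)^2$. Since $\int K(x,y)^2\dd y=K(x,x)$, this gives
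\begin{align}
\E_\nu\Sigma F&=\int F(x)K(x,x)\dd x,\label{eq:mean}\\
\Cov_\nu(\Sigma F,\Sigma U)&=\frac12\iint\big(F(x)-F(y)\big)\big(U(x)-U(y)\big)K(x,y)^2\dd x\dd y.\label{eq:cov}
\end{align}

\begin{lemma}[Toda identity]\label{lem:toda}
Let $\nu=xe^{-x}w$ and $g=-xw'/w=\tau x/(e^{\tau x}-1)$. Then
\begin{equation}\label{eq:ratio}
\boxed{\ \frac{h_{n+1}}{h_n}=1-\frac{\E_\nu\Sigma(xg)'-\Var_\nu\Sigma g}{n(n+1)} .\ }
\end{equation}
\end{lemma}
\begin{proof}
Let $Z_n(s)=\det\big(\int x^{i+j+1}e^{-sx}w\dd x\big)_{0\le i,j<n}$, with $Z_0=1$. Define $Z_n^0$ in the same way with $1$ in place of $w$. Differentiation in $s$ sends each moment to minus the next one. So the Desnanot--Jacobi identity for the last two rows and columns of $Z_{n+1}$ reads $Z_{n+1}Z_{n-1}=Z_nZ_n''-(Z_n')^2$, and likewise for $Z^0$. The Gram determinant of $v_1,\ldots,v_n$ is $h_1\cdots h_n=Z_n(1)/Z^0_n(1)$. Hence
\[
\frac{h_{n+1}}{h_n}=\frac{(\log Z_n)''(1)}{(\log Z^0_n)''(1)} .
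\]
Heine's formula and the substitution $x_i\mapsto x_i/s$ give
\[
Z_n(s)=\frac{s^{-n(n+1)}}{n!}\int\prod_{i<j}(x_i-x_j)^2\prod_ix_ie^{-x_i}w(x_i/s)\dd x_i .
\]
At $s=1$, the first two $s$-derivatives of $\log w(x/s)$ are the bounded functions $g$ and $-(xg)'$. Thus
\[
(\log Z_n)''(1)=n(n+1)-\E_\nu\Sigma(xg)'+\Var_\nu\Sigma g .
\]
In the same way $(\log Z_n^0)''(1)=n(n+1)$.
\end{proof}

\subsection{Means up to a bounded error}
Call a weight $\nu=e^{U(x)-x}$ \emph{admissible} if $U\in C^1(0,\infty)$ and $-\frac12\le xU'(x)\le\frac32$.

\begin{lemma}[Uniform mean]\label{lem:mean}
Let $F$ be integrable and of bounded variation on $(0,\infty)$. Uniformly in $n$ and in admissible $\nu$,
\[
\E_\nu\Sigma F=\frac{\sqrt n}\pi\int_0^\infty\frac{F(x)}{\sqrt x}\dd x+O_F(1).
\]
\end{lemma}
\begin{proof}
\emph{The weight does not matter.} Write $\E_\alpha$ for the expectation belonging to $x^\alpha e^{-x}$. Let $F_0$ be bounded and non-increasing. If $\nu_0,\nu_1$ are admissible and $\nu_1/\nu_0$ is non-decreasing, put $\nu_t=\nu_0^{1-t}\nu_1^t$. By \eqref{eq:cov},
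\[
\frac{\mathrm d}{\mathrm dt}\E_{\nu_t}\Sigma F_0=\Cov_{\nu_t}\big(\Sigma F_0,\Sigma\log(\nu_1/\nu_0)\big)\le0 .
\]
The differentiation is legitimate, since $\nu_t=O\big((x^{-1/2}+x^{3/2})e^{-x}\big)$ and $\log(\nu_1/\nu_0)=O(1+|\log x|)$. Every admissible $\nu$ therefore satisfies
\[
\E_{3/2}\Sigma F_0\le\E_\nu\Sigma F_0\le\E_{-1/2}\Sigma F_0 .
\]
The spaces $x^{3/4}e^{-x/2}\mathcal P_n$ and $x^{-1/4}e^{-x/2}\mathcal P_n$ are both hyperplanes in $x^{-1/4}e^{-x/2}\mathcal P_{n+1}$. Let $u_1,u_2$ be their unit normals. By \eqref{eq:mean}, the two outer terms differ by $\int F_0(u_1^2-u_2^2)\dd x\le2\sup|F_0|$. Our $F$ is a difference of two functions like $F_0$. So $\E_\nu\Sigma F$ changes only by $O_F(1)$ as $\nu$ ranges over the admissible weights.

\emph{One computation.} It is now enough to evaluate the average of $\E_{-1/2}\Sigma F$ and $\E_{1/2}\Sigma F$. Under $x=t^2$, these two weights correspond to the even and the odd orthonormal Hermite functions $\eta_k$ on $\R$. So \eqref{eq:mean} gives
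\[
\frac{\E_{-1/2}\Sigma F+\E_{1/2}\Sigma F}2=\frac14\int_\R F(t^2)R_{2n}(t)\dd t,
\qquad R_k=2\sum_{i<k}\eta_i^2 .
\]
The relations $\eta_k'=\sqrt{2k}\,\eta_{k-1}-t\eta_k$ and $\eta_{k-1}'=t\eta_{k-1}-\sqrt{2k}\,\eta_k$ show by induction that $R_k=(\eta_k')^2+(2k-t^2)\eta_k^2$. Put $\eta=\eta_{2n}$ and
\[
E=R_{2n}+\eta^2=(\eta')^2+(4n+1-t^2)\eta^2 .
\]
The equation $\eta''+(4n+1-t^2)\eta=0$ gives $E'=-2t\eta^2$. As $\int_0^\infty\eta^2\dd t=\frac12$, we get $|E(t)-E(0)|\le|t|$. By Stirling's formula,
\[
E(0)=\frac{4n+1}{4^n\sqrt\pi}\binom{2n}n=\frac{4\sqrt n}\pi+O(1).
\]
Hence $R_{2n}(t)=4\sqrt n/\pi+O(1+|t|+\eta(t)^2)$. Integrate this against $\frac14F(t^2)$, and note that $\int_\R F(t^2)\dd t=\int_0^\infty F(x)x^{-1/2}\dd x$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:main}}
Let $\nu$ and $g$ be as in Lemma~\ref{lem:toda}. Both $g$ and $(xg)'$ are integrable and of bounded variation. The weight $\nu$ has $xU'=1-g\in[0,1]$, so it is admissible. Lemma~\ref{lem:mean} and an integration by parts give
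\[
\E_\nu\Sigma(xg)'=\frac{\sqrt n}{2\pi}\int_0^\infty\frac{\tau\sqrt x}{e^{\tau x}-1}\dd x+O(1)
=\frac{\Gamma(3/2)\zeta(3/2)}{2\pi\sqrt\tau}\sqrt n+O(1)=\frac C2\sqrt n+O(1).
\]

The same lemma bounds the variance. Since $xg'$ is bounded, there is $t_0>0$ such that $\nu e^{tg}$ is admissible for $|t|\le t_0$. Put $Y=\Sigma g-\E_\nu\Sigma g$. Uniformly in $n$ and in these $t$,
\[
\frac{\mathrm d}{\mathrm dt}\log\E_\nu e^{tY}=\E_{\nu e^{tg}}\Sigma g-\E_\nu\Sigma g=O(1).
\]
Hence $\Var_\nu\Sigma g\le t_0^{-2}\,\E_\nu(e^{t_0Y}+e^{-t_0Y})=O(1)$.

Now \eqref{eq:ratio} yields
\[
\log h_n-\log h_{n+1}=\frac C2\,n^{-3/2}+O(n^{-2}).
\]
By \eqref{eq:rough}, $h_n\to1$. Summing from $n$ to infinity gives $\log h_n=C/\sqrt n+O(1/n)$. Finally, by Proposition~\ref{prop:pivot},
\[
\frac{\lambda_n}{d_n}=1+\frac C{\sqrt n}+O\Big(\frac1n\Big).
\]
Together with Proposition~\ref{prop:order}, this proves Theorem~\ref{thm:main}.\qed

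\section{Proof of the decomposition formulas}\label{sec:dec}

\subsection{Lines free of eigenvalues}
Let $|\omega|\le1$ and $\omega\ne1$. Then both factors in $\Bop m_\omega=(w^{1/2}D)(w^{1/2}m_\omega)$ are bounded. Reversing them, we see from Proposition~\ref{prop:model} that $\Lop_\omega$ has the nonzero spectrum of
\begin{equation}\label{eq:pencil}
(1-\omega H)^{-1}D,
\end{equation}
with algebraic multiplicities. In particular, the nonzero eigenvalues of $\Lop_0$ are the $d_n$, and they are simple. Put
\[
\sigma=1+\frac\phi2=\frac{1-q^2}{2\phi q^2}=1.809\ldots .
\]

\begin{lemma}[Separating lines]\label{lem:lines}
Let $|\omega|\le1$, $\omega\ne1$, and let $1/z$ be an eigenvalue of $\Lop_\omega$. Then
\[
|z|\le\frac{2\,|\Re z|}{\min(1,1-\Re\omega)},\qquad\text{and}\qquad
\Re(d_nz)\ne\sigma\quad\text{for every }n\in\mathbb Z .
\]
\end{lemma}
\begin{proof}
Write $T[f]=\ip{Tf}f$. By \eqref{eq:pencil} there is a unit vector $f=\sum f_j\psi_j$ with
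\begin{equation}\label{eq:eigen}
(1-\omega H)f=zDf .
\end{equation}
Thus $zD[f]=1-\omega H[f]$, where $D[f]$ is real and $0\le H[f]\le1$. This gives the first assertion.

Suppose that $\Re(d_nz)=\sigma$. Let $R=D/d_n$, which is diagonal with entries $\rho^{j-n}$. Split $f=f'+f''$, where $f'$ collects the indices $j=n,n-2,n-4,\ldots$ (so $f'=0$ if $n\le0$). Since $H\ge0$, Cauchy--Schwarz and the parallelogram law give $|\ip{Hf}{f''-f'}|\le H[f']+H[f'']$. Pair \eqref{eq:eigen} with $f''-f'$ and take real parts. We obtain
\begin{equation}\label{eq:split}
(1-H-\sigma R)[f'']+(\sigma R-1-H)[f']\le0 .
\end{equation}
We show that each term is positive unless its vector vanishes, which is a contradiction.

Let $f''\ne0$. For $j>n$ we have $f_j=\ip{w^{-1/2}f''}{v_j}$, so $|f_j|^2<2\phi\,(1-H)[f'']$ by Lemma~\ref{lem:norm}. Only the indices $n+2,n+4,\ldots$ contribute positively to $R[f'']$. Hence
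\[
R[f'']<\frac{2\phi q^2}{1-q^2}\,(1-H)[f'']=\frac1\sigma\,(1-H)[f''].
\]

Let $f'\ne0$. From $\ip{v_j}{v_j^*}=1$ we get $H[\psi_j]=1-\|v_j^*\|^2<1-1/(2\phi)=\sqrt5/(2\phi)$. Summing over the indices of $f'$,
\[
H[f']\le\Big(\sum_j|f_j|\,H[\psi_j]^{1/2}\Big)^2\le R[f']\sum_jq^{n-j}H[\psi_j]
<\frac{\sqrt5}{2\phi(1-q^2)}R[f']=\frac\phi2R[f'].
\]
Since also $\|f'\|^2\le R[f']$, the second term of \eqref{eq:split} is positive.
\end{proof}

\begin{proposition}[Global branches]\label{prop:branches}
For $|\omega|\le1$, the nonzero spectrum of $\Lop_\omega$ consists of simple eigenvalues $\Lambda_n(\omega)$, $n\ge1$, where
\[
q^2\sigma<\Re\frac{d_n}{\Lambda_n(\omega)}<\sigma .
\]
Each $\Lambda_n$ is continuous on the closed disc and holomorphic inside it. Moreover $\Lambda_n(0)=d_n$, $\Lambda_n(1)=\lambda_n$ and $|\Lambda_n(\omega)|<4q^n$.
\end{proposition}
\begin{proof}
The lines $\Re(d_nz)=\sigma$, $n\ge-1$, cut the plane into the strips $q^2\sigma<\Re(d_nz)<\sigma$, $n\ge1$, and one more strip containing $0$. Let $\omega$ vary over the closed disc with the point $1$ removed. By Lemma~\ref{lem:lines}, the reciprocal eigenvalues in a strip can neither reach its sides nor escape to infinity. The operators $\Lop_\omega$ are compact and depend continuously on $\omega$ in norm. So the total multiplicity in each strip is constant \cite[IV, \S3.5]{kato}.

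At $\omega=0$ this multiplicity is $1$ in each numbered strip and $0$ in the remaining one. The same holds at $\omega=1$, since $q^2\sigma<d_n/\lambda_n\le1$ by Proposition~\ref{prop:order}. Continuity and holomorphy follow from the perturbation theory of a simple eigenvalue \cite[IV, \S3.5 and VII, \S1.3]{kato}. The last bound holds because $q^2\sigma>\frac14$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:dec}}
By Proposition~\ref{prop:branches}, the left side of \eqref{eq:trace} equals $\sum_n\Lambda_n(\omega)^k$, and its terms are bounded by $(4q^n)^k$ on the closed disc. By Cauchy's estimate, so are their Taylor coefficients. Comparing the coefficients of $\omega^r$ proves part (ii).

For part (i) we use the Bochner--Phillips form of Wiener's lemma \cite{bp}. For a unital complex Banach algebra $\mathcal A$, let $\mathcal W(\mathcal A)$ be the Banach algebra of $\mathcal A$-valued functions on the unit circle with absolutely convergent Fourier series. The lemma says that an element of $\mathcal W(\mathcal A)$ is invertible as soon as all its values are. Take for $\mathcal A$ the bounded operators on $V$. Then $\omega\mapsto\Lop_\omega$ belongs to $\mathcal W(\mathcal A)$.

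Fix $n$. By Proposition~\ref{prop:branches} and compactness of the circle, there is $\delta>0$ such that, for $|\omega|=1$, no other spectral point of $\Lop_\omega$ is within $3\delta$ of $\Lambda_n(\omega)$. Choose a trigonometric polynomial $p$ with $|p-\Lambda_n|<\delta$ on the circle. For $|t|=2\delta$, the function $p(\omega)+t-\Lop_\omega$ is then invertible in $\mathcal W(\mathcal A)$, and its inverse is continuous in $t$. So the spectral projection of $\Lambda_n(\omega)$,
\[
\Pi(\omega)=\frac1{2\pi i}\oint_{|t|=2\delta}\big(p(\omega)+t-\Lop_\omega\big)^{-1}\dd t,
\]
belongs to $\mathcal W(\mathcal A)$. It never vanishes. Hence there are finitely many bounded functionals $\varphi_i$ on $\mathcal A$ such that the functions $a_i=\varphi_i(\Pi)$ have no common zero on the circle. Since $\Lop_\omega\Pi=\Lambda_n\Pi$,
\[
\Lambda_n=\frac{\sum_i\overline{a_i}\,\varphi_i(\Lop_\omega\Pi)}{\sum_i|a_i|^2}\in\mathcal W(\mathbb C).
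\]
The Fourier coefficients of $\Lambda_n$ are its Taylor coefficients. Thus $\sum_\ell|W_\ell(n)|<\infty$, and $\lambda_n=\Lambda_n(1)=d_n\sum_\ell W_\ell(n)$.

It remains to find the first two coefficients. Clearly $W_0(n)=1$. First-order perturbation of \eqref{eq:pencil} at $\omega=0$ gives $W_1(n)=\ip{H\psi_n}{\psi_n}$. In this integral substitute $x=\theta y$, where $\theta=1/(1+\tau)=\sqrt5/(2\phi)$, and use the multiplication formula \cite[18.18.12]{dlmf}
\[
L^{(1)}_{n-1}(\theta y)=\sum_{k=1}^n\binom nk\theta^{k-1}(1-\theta)^{n-k}L^{(1)}_{k-1}(y).
\]
Orthogonality and the explicit sum for Jacobi polynomials \cite[(4.3.2)]{szego} give
\[
W_1(n)=\frac1{(2\phi)^{2n}}\sum_{k=1}^n\binom nk\binom{n-1}{k-1}5^k=\frac54\,\phi^{-2n}P^{(0,1)}_{n-1}(3/2).
\]
This proves Theorem~\ref{thm:dec}.\qed

\end{document}
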